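# Milnor numbers of non-rational hypersurface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-rational isolated hypersurface singularity in $\mathbb C^n$, $n\geqslant3$, with log canonical threshold $c$ has Milnor number at least $(\frac nc-1)^n$, and that equality holds only for ordinary multiple points. This gives the sharp bound $\mathrm{lct}(f)\geqslant\min\{1,\frac{n}{1+\mu^{1/n}}\}$, which is the characteristic zero form of a conjecture of Svoray. As an application, we show that every isolated hypersurface singularity with $\mu<(n-1)^n$ is rational.

Unless stated otherwise, singularities are complex and $n\geqslant 3$.

## 1. Introduction

Let $f\in\mathbb C\{x_1,\dots,x_n\}$ define a hypersurface with an isolated singular point at the origin. Write $\mu$ for its Milnor number and $\mathrm{lct}(f)$ for its log canonical threshold. A bad singularity has large $\mu$ and small $\mathrm{lct}(f)$, which leads to

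**Question 1.1.** How small can $\mu$ be when $\mathrm{lct}(f)$ is given?

Rational singularities have $\mathrm{lct}(f)=1$, so the question concerns non-rational ones.

**Example 1.2.** Suppose that the origin is an *ordinary point* of multiplicity $m$, that is, the projectivized tangent cone is smooth of degree $m$. Then $\mu=(m-1)^n$. The singularity is non-rational exactly when $m\geqslant n$, and then $\mathrm{lct}(f)=\frac nm$.

For ideals, the analogous question was answered by de Fernex, Ein and Mustață. Their result was later refined in [DP].

**Theorem 1.3** ([dFEM]). An ideal $I\subset\mathbb C\{x_1,\dots,x_n\}$ of finite positive colength has multiplicity at least $(n/\mathrm{lct}(I))^n$.

Applying it to the Jacobian ideal, Cluckers, Kollár and Mustață obtained a bound for the minimal exponent, which gives

**Theorem 1.4** ([CKM, Corollary 1.6]). One has $\mathrm{lct}(f)\geqslant\min\{1,\frac{n}{2\mu^{1/n}}\}$.

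In Example 1.2 this estimate is off by a factor close to $2$. Teissier's bound, studied in [Lo, EM] and proved in [DM], is exact in this example, but it involves the largest polar invariants of linear sections instead of $\mu$. The optimal bound in terms of $\mu$ is predicted by the following conjecture on $F$-pure thresholds.

**Conjecture 1.5** ([Sv, Conjecture 1.2]). In characteristic $p$, a singular power series in $n\geqslant2$ variables with $\mu<\infty$ satisfies $\mathrm{fpt}(f)\geqslant\lambda-\frac{n-1-\lambda}{p}$, where $\lambda=\min\{1,\frac{n}{1+\mu^{1/n}}\}$.

Letting $p\to\infty$, one obtains its characteristic zero form:
$$\mathrm{lct}(f)\geqslant\min\Big\{1,\frac{n}{1+\mu^{1/n}}\Big\}.\tag{1.6}$$
This inequality is known for semi-quasihomogeneous singularities and for plane curves (see [Sv, Theorem 1.3] and [LX, Proposition 9.2]). Our main result is

**Theorem 1.7.** Suppose that the singularity is not rational, and put $c=\mathrm{lct}(f)$. Then
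$$\mu\geqslant\Big(\frac nc-1\Big)^n.$$
Equality holds if and only if the origin is an ordinary multiple point.

**Corollary 1.8.** Inequality (1.6) holds for every isolated hypersurface singularity.

The case $c=1$ of the theorem is not covered by (1.6). Including it, we get

**Corollary 1.9.** If $\mu\leqslant(n-1)^n$, then the singularity is either rational or an ordinary point of multiplicity $n$.

We do not prove Conjecture 1.5 for a fixed prime. Nor do we treat the analogue of Theorem 1.7 for minimal exponents greater than $1$.

Let us describe the proof. If the threshold is computed by a weighted blow up, the result comes from the inequality $\mu\geqslant\prod(\frac1{w_i}-1)$, see [FT]. We view an arbitrary divisor computing $c$ as a curved polydisc over a valued field. Curvature makes the gradient of $f$ on this polydisc too large. On the other hand, a curved polydisc imposes more conditions on polynomials than a flat one, much as in Aubin's improvement of the Moser–Trudinger inequality [Au].

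In Section 3 we reduce the loss by finding a critical point in the two thinnest directions. In Section 4 we show that the gain exceeds the remaining loss. There we use leading monomials as in [dFEM], and successive restriction to hyperplanes as in the Horace method [Hi].

## 2. Preliminaries

By finite determinacy, we may assume that $f$ is a polynomial. Suppose that the singularity is not rational.

Let $K=\mathbb C((t^{\mathbb R}))$ be the field of Hahn series. By a *field* we mean a complete algebraically closed extension of $K$ with a real valuation $v$. We denote its valuation ring by $R$ and its residue field by $k$, and a bar denotes reduction. For $h\in R[[y_1,\dots,y_n]]$, let $v(h)$ be the infimum of the valuations of the coefficients. This Gauss valuation equals the infimum of $v(h(y))$ on the open polydisc $v(y_i)>0$.

**Definition 2.1.** A *box of type* $r_1\geqslant\dots\geqslant r_n\geqslant0$ is a map $\varphi\in R[[y]]^n$ such that $\partial\varphi/\partial y_i=t^{r_i}V_i$, where $(V_1,\dots,V_n)\in\mathrm{GL}_n(R[[y]])$. An $i$-dimensional affine subspace through the *centre* $\varphi(0)$ is *transversal* if its direction is spanned by vectors that form a basis of $R^n$ together with $V_{i+1}(0),\dots,V_n(0)$. A point of $R^n$ is *spanning* if its reduction lies in no affine hyperplane defined over $\mathbb C$.

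**Lemma 2.2.** The preimage of a transversal $i$-dimensional subspace $\sigma$ contains a unique graph $y_j=y_j(y_1,\dots,y_i)$, $j>i$, through the origin, and
$$\partial y_j/\partial y_m\in t^{r_m-r_j}R[[y_1,\dots,y_i]].$$
On this graph, which we call the *slice* over $\sigma$, the map $\varphi$ is a box of type $(r_1,\dots,r_i)$ in $\sigma$. If a primitive linear equation $B=0$ defines a transversal hyperplane in $\sigma$, then the coefficient of $y_i$ in $B\circ\varphi$ on the slice has valuation $r_i$.

*Proof.* The graph exists formally by the implicit function theorem. Let $\pi$ be the projection along $\sigma$. Then $\partial y_j/\partial y_m$ is $-t^{r_m-r_j}$ times an entry of $(\pi V_{i+1},\dots,\pi V_n)^{-1}\pi V_m$. Since non-zero integers are units, induction on the degree shows that the graph is integral. On the slice, $V_m$ is replaced by $V_m$ plus an integral combination of $V_{i+1},\dots,V_n$. This implies the other assertions. ∎

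Take a log resolution of $f$ and of the maximal ideal $\mathfrak m$ that is an isomorphism off the origin. Denote log discrepancies by $A(\cdot)$. If $A(E)>\mathrm{ord}_Ef$ for all exceptional divisors $E$, then the hypersurface is canonical by adjunction, hence rational [KM, Theorem 5.22]. Thus $c=\min A(E)/\mathrm{ord}_Ef\leqslant1$, where the minimum is over exceptional divisors. Among those attaining it, fix $E$ with the largest $w_0=\mathrm{ord}_E\mathfrak m/\mathrm{ord}_Ef$. Since $f\in\mathfrak m^2$, we have $w_0\leqslant\frac12$.

**Lemma 2.3.** Let $\varphi\in t^{w_0}R[[y]]^n$ and $\delta>0$. If $v(f\circ\varphi)\geqslant1-\delta$, then $v(\mathrm{Jac}\,\varphi(0))>c-\delta$.

*Proof.* If $c'<c$ is close to $c$, then every component $E'$ of the total transform satisfies
$$A(E')\geqslant c'\,\mathrm{ord}_{E'}f+(c-c')\,\mathrm{ord}_{E'}\mathfrak m/w_0.$$
We may assume that $\mathrm{Jac}\,\varphi\ne0$, so $\varphi$ induces a valuation of $\mathbb C(x)$. Near its centre on the resolution, $dx_1\wedge\dots\wedge dx_n$ is a unit times $\prod s_i^{A_i}\bigwedge\frac{ds_i}{s_i}$ in adapted coordinates. Since $v(\partial s_i/\partial y_j)\geqslant v(s_i)$, we get
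$$v(\mathrm{Jac}\,\varphi)\geqslant\sum A_iv(s_i)\geqslant c'(1-\delta)+c-c'>c-\delta.\qquad∎$$

Choose linear coordinates $x_i$ adapted to the filtration of linear forms by $\mathrm{ord}_E$. Put
$$w_i=\frac{\mathrm{ord}_Ex_i}{\mathrm{ord}_Ef}\geqslant w_0,\qquad x_i=t^{w_i}z_i,\qquad F(z)=f(x).$$
A $K$-derivation $D$ of a field is *integral* if $v(Dh)\geqslant v(h)$ for all $h$. In this case $\exp(yD)$ is a $K$-algebra homomorphism that preserves integrality.

**Lemma 2.4.** There are a field $L$ with integral derivations $D_1,\dots,D_n$, a spanning point $p\in R^n$ with $v(F(p))=1$, and numbers $u_1\geqslant\dots\geqslant u_n\geqslant0$ such that the vectors $U_i=t^{-u_i}D_ip$ form a basis of $R^n$ and
$$\sum w_i+\sum u_i=c.$$
The map $\varphi_0=\exp(y_nD_n)\cdots\exp(y_1D_1)p$ is a box of type $(u_1,\dots,u_n)$. Moreover, $w_i\leqslant\frac12$ for all $i$.

*Proof.* Let $s_1,\dots,s_n$ be coordinates at a general point of $E=\{s_1=0\}$. Let $k$ be an algebraically closed extension of $\mathbb C(E)(s)$ of infinite transcendence degree, and let $L=k((t^{\mathbb R}))$. Expand $x$ in $\mathbb C(E)[[s_1]]$ and substitute $s_1=st^{1/\mathrm{ord}_Ef}$. This defines $p$ in the coordinates $z$. It is spanning by the choice of the $x_i$.

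Extend $\partial/\partial s,\partial/\partial s_2,\dots,\partial/\partial s_n$ to $k$, and then to $L$ coefficientwise. The determinant of their values on $x$ has valuation $c$. Column operations over $R$ now give the $D_i$. Since $\exp(y_{j-1}D_{j-1})\cdots\exp(y_1D_1)p\equiv p$ modulo $t^{u_{j-1}}$, the map $\varphi_0$ is a box.

Let $-m$ be the smallest valuation of an entry of $(D_jx_i)^{-1}$. Then $m\geqslant w_i$ for all $i$, and the partial derivatives $\partial f/\partial x_i$ have valuation at least $1-m$ on $\varphi_0$. Some cofactor, say that of $D_jx_i$, has valuation $c-m$. Write $\varphi_0$ in the coordinates $x$, set $y_j=0$, and add $t^{1/2}y_j$ to the $i$-th component. The resulting map has Jacobian of valuation $c-(m-\frac12)$ at the origin, and $f$ has valuation at least $\min\{1,1-(m-\frac12)\}$ on it. Hence $m\leqslant\frac12$ by Lemma 2.3. ∎

We also need two standard facts about analytic curves (see [BPR, §§3–5]). Let $Y=(z-z_0)/t^r$ be a coordinate on a line over $L$. Extend the Gauss valuation of $L(Y)$, which we say has *parameter* $r$, to an algebraic closure $\mathbb K$. Its residue field is an algebraic closure $\Bbbk$ of $k(Y)$. Any finite subset of $\mathbb K$ lies in a finite extension of $L(Y)$, whose residue field is the function field of a smooth projective curve $C$ over $k$.

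**(C1)** At all but finitely many points of $C$, the given elements expand as power series in $Y-Y_0$, where $Y_0\in R$ lifts the value of $Y$. The expansion preserves valuations and commutes with reduction.

**(C2)** Let $\nu$ be a non-negative multiple of the order at a point of $C$. Put $\alpha=\nu(Y-Y_0)$ if the point lies over $Y_0\in k$, and $\alpha=\nu(Y)$ if it lies over $\infty$. For small $\delta>0$, there is an extension $v_\delta$ of a Gauss valuation with parameter $r+\delta\alpha$ such that $v_\delta(h)=v(h)+\delta\,\nu\big(\overline{t^{-v(h)}h}\big)$ for each given $h\neq0$.

## 3. Critical points on plane sections

Put $\tau=u_3$. This section is devoted to the proof of

**Proposition 3.1.** After extending $L$, there exist:

- a polynomial $\tilde f\in K[x]$ with integral coefficients and reduction $f$;
- numbers $\varepsilon\geqslant0$ and $r_1\geqslant r_2\geqslant\tau+\varepsilon$ with $r_1+\frac16r_2\leqslant u_1+u_2-\frac56(\tau+\varepsilon)$;
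- a box $z=\varphi(y)$ of type $(r_1,r_2,u_3,\dots,u_n)$ with spanning centre;
- a series $g\in(y_1,y_2)R[[y]]$ with $d\bar g(0)\ne0$ and $\bar g(y_1,0,\dots,0)\ne0$.

They have the following property. For $s\in\{0,\varepsilon\}$, let $Z_s$ be the subset of the open polydisc given by
$$v(y_1)\geqslant s,\qquad v(y_2)\geqslant s,\qquad v(g)\geqslant r_1-r_2+s.$$
Then $v(\partial\tilde f/\partial x_i)\geqslant1-\tau-w_i-\varepsilon+s$ on $\varphi(Z_s)$ for all $i$.

Renumber the coordinates so that the first two coordinate vectors and $U_3,\dots,U_n$ form a basis of $R^n$. We work in the plane $\Pi=\{z_j=p_j,\ j\geqslant3\}$. Here $F$ is non-constant, because the $p_j$ are algebraically independent over $K$ and the singularity is isolated.

A *chart* is a map $\psi\in R[[y_1,y_2]]^n$ into $\Pi$ such that $\psi\equiv p$ modulo $t^\tau$ and the Jacobian of $(\psi_1,\psi_2)$ at the origin is non-zero. Let $A(\psi)$ be the valuation of this Jacobian, and let $r(\psi)=v(\psi-\psi(0))$. We allow charts over every extension of $L$ to which the $D_j$ extend as integral derivations. Put
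$$\mathcal T=\exp(y_nD_n)\cdots\exp(y_3D_3).$$
For $j\geqslant3$, the vector $t^{-u_j}\partial(\mathcal T\psi)/\partial y_j$ is integral, and at the origin it equals $U_j$ modulo the direction of $\Pi$. In particular,
$$v\big(\mathrm{Jac}(\mathcal T\psi)(0)\big)=A(\psi)+u_3+\dots+u_n.\tag{3.2}$$

Call a pair $(\psi,\ell)$ *admissible* if $\psi(0)$ is spanning and
$$v(F\circ\psi)\geqslant1,\qquad v\big(F\circ\psi-F(\psi(0))\big)\geqslant\ell,\qquad 1\leqslant\ell\leqslant1-\tau+r(\psi).$$
Its *cost* is $A(\psi)-\frac56(\ell-1)$. The slice of $\varphi_0$ over $\Pi$, with $\ell=1$, is admissible of cost $u_1+u_2$.

Since $A(\psi)\geqslant2r(\psi)\geqslant2(\ell-1)$, the values $(A(\psi),\ell)$ of admissible pairs of cost at most $u_1+u_2$ form a bounded set. This set is closed. Indeed, given a sequence of pairs, take the metric ultraproduct of their fields, which consists of bounded sequences modulo those tending to zero along an ultrafilter. The derivations and the coefficients of the charts pass to it, and all the conditions are preserved.

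Thus we can fix an admissible pair $(\psi,\ell)$ of least cost and, subject to this, with the largest $\ell$. We keep the name $L$ for its field. Put
$$r_2=r(\psi),\qquad\varepsilon=1-\tau+r_2-\ell\geqslant0,\qquad F_0=F-F(\psi(0)).$$
Interchanging $z_1$ and $z_2$ if needed, we have $v(\psi_2-\psi_2(0))=r_2$. Put $Y=(z_2-\psi_2(0))/t^{r_2}$. The valuation of $L(z_1,z_2)$ induced by $\psi$ is the Gauss valuation on $L(Y)$. Extend it to $\mathbb K(z_1)$.

**Lemma 3.3.** There are $r_1\in[r_2,A(\psi)-r_2]$ and $b\in\mathbb K$ with $v(b-\psi_1(0))\geqslant r_2$ such that $t^{-\ell}F_0$ has integral coefficients as a polynomial in $X=(z_1-b)/t^{r_1}$.

*Proof.* For a polynomial $h$, the Jacobian of $(h\circ\psi,\psi_2)$ is $\partial h/\partial z_1$ times that of $(\psi_1,\psi_2)$. Hence $v(\partial h/\partial z_1)\geqslant v(h)-A(\psi)+r_2$. By Taylor's formula, $v(F_0)\geqslant\ell$ on the disc $\{z:v(z-z_1)\geqslant A(\psi)-r_2\}$. If necessary, enlarge this disc until it first contains either a root of $F_0$ or the point $\psi_1(0)$, and call this element $b$. This does not change the valuation of $F_0$ on the disc. ∎

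Since the cost of $(\psi,\ell)$ is at most $u_1+u_2$, the numbers $r_1,r_2,\varepsilon$ satisfy the inequalities in Proposition 3.1. If some $b_1\in L[Y]$ has $v(b-b_1)\geqslant r_1$, we replace $b$ by $b_1$.

By (C1), the formulas
$$X=X_0+y_1,\qquad Y=Y_0+y_2\tag{3.4}$$
define a chart at each point of $\mathbb A^1\times C^\circ$, where $C^\circ\subset C$ is open and dense. If $b\in L[Y]$, we can take $C^\circ=\mathbb A^1$. Together with $\ell$, such a chart is admissible as soon as its centre is spanning. This is automatic if $r_2>0$.

If $r_2=0$, the reductions of the centres are dense in a curve (if $r_1>0$) or in a plane (if $r_1=0$). This variety contains the residue of $(z_1,z_2)$ for the valuation induced by $\psi$, so it lies in no complex hyperplane. Since $k$ has infinite transcendence degree over $\mathbb C$, a sufficiently general centre is spanning.

Let $G\in\Bbbk[X]$ be the reduction of $t^{-\ell}F_0$, and let $M$ be its degree.

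**Lemma 3.5.** Let $\nu$ and $\alpha$ be as in (C2). Extend $\nu$ monomially by $\nu(X-X_0)=\beta$, where $X_0\in\Bbbk$. Suppose that $\nu(G-e)\geqslant m$ for some $e\in k$. If $\varepsilon>0$, then neither of the following holds:

1. $\alpha+\beta=m=-1$;
2. $m>0$ and $\alpha+\beta\leqslant\frac56m$.

Moreover, if $\varepsilon>0$ or $r_1>r_2$, then $M\geqslant2$.

*Proof.* Lift $X_0$ and $e$, replace $b$ by $b+t^{r_1}X_0$, and pass to $v_\delta$ and $r_1+\delta\beta$. By (C1), we get a chart $\psi'$ with $A(\psi')\leqslant A(\psi)+\delta(\alpha+\beta)$ on which $v(F_0-t^\ell e)\geqslant\ell+\delta m$. Also $v(\psi'-\psi(0))\geqslant r_2-O(\delta)$.

Suppose that $\varepsilon>0$, so that $r_2>\tau$. Then $(\psi',\ell+\delta m)$ is admissible for small $\delta$, unless $\ell=1$ and $m<0$. If it is admissible, each of (1) and (2) contradicts the choice of $(\psi,\ell)$. In the remaining case $A(\psi)\leqslant u_1+u_2$. Then (3.2) shows that $\mathcal T\psi'$, written in the coordinates $x$, contradicts Lemma 2.3.

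If $M\leqslant1$ or $G=0$, then (1) holds with $\nu$ trivial on $\Bbbk$ and $\beta=-1$. When $r_1>r_2$, this choice leaves $r_2$ unchanged, so the argument also applies for $\varepsilon=0$. ∎

Let $V\subset\Bbbk[X]$ be the $k$-span of $1$, $G$, and the reductions of those polynomials
$$t^{m-\ell}\,\partial^jF/\partial z_1^j\qquad(j\geqslant1,\ m\geqslant0)\tag{3.6}$$
that have integral coefficients in $\mathbb K[X]$. This space is finite-dimensional and stable under $\partial/\partial X$. A point of $\mathbb A^1\times C^\circ$ is *good* for $H\in V$ if it is an isolated zero of $(H_X,H_Y)$, the differential of $H_X$ is non-zero there, and $Y$ is non-constant on the branch $H_X=0$ through it.

**Lemma 3.7.** If $\varepsilon>0$, then some element of $V$ has a good point.

*Proof.* Suppose the contrary. Choose $\xi\in\Bbbk$ such that, with $T=X-\xi$,
$$G=aT^M+c_{M-2}T^{M-2}+\dots+c_0.$$
Put $V_0=V\cap\Bbbk$, so that $a\in V_0$. A prime will denote the derivative with respect to $Y$.

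*Step 1. If $h\in V_0$ is non-constant, then $V_0=k+kh$ and $G=aP(T)+e$, where $P\in k[T]$ and $e\in V_0$.*

Suppose that $c_j/a\notin k$ for some $j\geqslant1$. Take the largest such $j$, and put $d=M-j\geqslant2$. Differentiating $G$, we see that $V$ contains $aT^i$ for $i<d$. Hence, for all $\kappa_1,\kappa_2\in k$, it contains
$$H=a\Big(\frac{T^{d+1}}{d+1}-(s+\kappa_1)T\Big)+e_1-\kappa_2h,$$
where $s,e_1\in\Bbbk$ are fixed and $s\notin k$. The curve $H_T=0$ is $T^d=s+\kappa_1$. On it, the equation $H_Y=0$ reads
$$\kappa_2h'=e_1'-T\Big(\frac{d}{d+1}a'(s+\kappa_1)+as'\Big).$$
For general $\kappa_1$, this curve is an irreducible cover of $C$ of degree $d$, and the bracket is non-zero. So the equation expresses $\kappa_2$ as a non-constant function on the curve. A general $\kappa_2$ then gives a good point, which is a contradiction.

Thus $G=aP(T)+e$ with $e\in\Bbbk$. For every $h_1\in V_0$, the space $V$ contains $a(T^M-MT)+e+h_1-\kappa_2h$. Since there is no good point on $T=1$, the ratio $((1-M)a+e+h_1)'/h'$ is constant. As $h_1$ is arbitrary, the claim follows.

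*Step 2. If $h\in V_0\cap k[Y]$ is non-constant, then its roots have multiplicity at most $2$. If also $a\in kh$, then they are simple.*

By Step 1, we have $G=Q_0(T)+hQ_1(T)$ with $Q_0,Q_1\in k[T]$. Apply Lemma 3.5(2) over a root of $h$, with $\alpha=1$. If $a\in kh$, then $Q_0$ is constant, and a multiple root is excluded by $X_0=\xi$, $\beta=0$, $m=2$. Otherwise $\deg Q_0=M\geqslant2$. Choose $X_0$ such that $X_0-\xi$ is a critical point of $Q_0$. Then a root of multiplicity at least $3$ is excluded by $\beta=\frac32$, $m=3$.

*Step 3. One has $b\in L[Y]$.*

There is an $L$-linear projection from the completion of $\mathbb K$ onto the Tate algebra $L\langle Y\rangle$ that does not decrease valuations. Namely, take the normalized trace to the completion of $L(Y)$, and then remove the principal parts at poles in $R$. Hence the supremum $r$ of $v(b-b_1)$ over $b_1\in L\langle Y\rangle$ is attained.

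If $b\notin L[Y]$, then $r_2\leqslant r<r_1$, and we may take $b_1\in L[Y]$. The reduction $\zeta$ of $t^{-r}(b-b_1)$ is not in $k[Y]$. Let $\ell_1\leqslant\ell$ be the Gauss valuation of $F_0(b_1+t^rX,z_2)$, and let $G_1\in k[X,Y]$ be the reduction of this polynomial divided by $t^{\ell_1}$. Then $\zeta$ is a root of $G_1$ of multiplicity $M_1\geqslant M$. Write
$$G_1=\sum_{j\geqslant M_1}d_j(X-\zeta)^j.$$
Each $d_j$ is the reduction of $\frac1{j!}t^{jr-\ell_1}\partial^jF/\partial z_1^j$ as in (3.6), so $d_j\in V_0$. If $M_1=M$, then $d_M=a$.

Since $\zeta\notin k[Y]$, some $d_j$ is non-constant. By Step 1,
$$G_1=P_0(X-\zeta)+hP_1(X-\zeta),$$
where $P_0$ and $P_1\neq0$ lie in $X^2k[X]$.

Let $\zeta+\eta$ be a conjugate of $\zeta$ over $k(Y)$. Then $\eta$ is a multiple root of $P_0+hP_1$. Differentiating $P_0(\eta)+hP_1(\eta)=0$ gives $P_1(\eta)=0$, so $\eta\in k$. Taking traces, we get $\eta=0$. Thus $\zeta\in k(Y)$, and $\zeta$ has a pole $Y_0\in k$.

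The leading coefficient of $G_1$ in $X$ vanishes at $Y_0$, so we may take it as $h$. Then $\deg P_0<\deg P_1$. Suppose that $P_0\neq0$, and let a dot denote $d/dX$. Both $P_0(-\zeta)$ and $\dot P_0(-\zeta)$ have poles at $Y_0$, while $G_1(0,Y)$ and $\dot G_1(0,Y)$ do not. So $hP_1(-\zeta)/P_0(-\zeta)$ and $h\dot P_1(-\zeta)/\dot P_0(-\zeta)$ both take the value $-1$ at $Y_0$. But their ratio takes the value $\deg P_0/\deg P_1\neq1$.

Therefore $P_0=0$, and $h$ vanishes at $Y_0$ to order at least $\deg P_1\geqslant M_1$. Either $M_1\geqslant3$, or $M_1=M=2$ and $a\in kh$. Both cases contradict Step 2.

*Step 4.* Now $G\in k[X,Y]$, and every point of $k^2$ is allowed as a good point.

Suppose that $a\notin k$. By Steps 1 and 2, the polynomial $a$ is squarefree, and $G=aQ_1(T)+\text{const}$. Since $M\geqslant2$, this forces $\xi\in k[Y]$. Lemma 3.5(1), applied over $Y=\infty$ with $X_0=\xi$ and $\beta=0$, shows that $\deg a\geqslant2$. Then $a(T^2+1)\in V$ has a good point where $T=a'=0$.

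Hence $a\in k$, and again $\xi\in k[Y]$. The same application of Lemma 3.5(1) shows that some $c_j$ has degree at least $2$. Let $j\geqslant0$ be the largest index with $c_j\notin k$, and put $d=M-j\geqslant2$. Then $V$ contains $T^i$ for $i<d$. It also contains $T^d+\gamma$, where $\gamma$ is a non-zero constant multiple of $c_j$.

If $\deg\gamma\geqslant2$, then $T^d-dT+\gamma$ has a good point where $T=1$ and $\gamma'=0$. Otherwise $\gamma$ is linear and $j\geqslant1$. Then $V$ contains $H=\frac{T^{d+1}}{d+1}+\gamma T+e(Y)$ for some polynomial $e$. The curve $T^d+\gamma=0$ is smooth and is parametrized by $T$. On it, $H_Y=\gamma'T+e'(Y)$ is a polynomial in $T$ with non-zero linear term. Any of its roots gives a good point. This contradiction proves the lemma. ∎

*Proof of Proposition 3.1.* Suppose first that $\varepsilon>0$. The pairs consisting of $H\in V$ and a good point of $H$ form an open subset of a locus given by two equations in $V\times\mathbb A^1\times C^\circ$. This subset is non-empty and quasi-finite over $V$, so it dominates $V$. Take the exponents $m_j$ that give non-zero reductions in (3.6), and put
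$$\tilde F=F+\sum_j\kappa_jt^{m_j}\frac{\partial^jF}{\partial z_1^j}$$
with general $\kappa_j\in\mathbb C$. Then the reduction of $t^{-\ell}(\tilde F-F(\psi(0)))$ has a good point. Let $\psi'$ be the chart (3.4) at this point, and put $g_i=t^{-\ell}\partial(\tilde F\circ\psi')/\partial y_i$. By the implicit function theorem and Weierstrass preparation, $g_1$ and $g_2$ have a common zero in the open bidisc. Move the origin there.

If $\varepsilon=0$ and $r_1>r_2$, then $M\geqslant2$. For general $\kappa\in\mathbb C$, the $X$-derivative of $G+\kappa\,\partial^{M-1}G/\partial X^{M-1}$ has a simple root. Use the corresponding $\tilde F$, and centre $\psi'$ at a zero of $g_1$ lifting this root over a sufficiently general point of $C$. If $\varepsilon=0$ and $r_1=r_2$, take $\tilde F=F$ and a sufficiently general chart (3.4).

Put $\varphi=\mathcal T\psi'$. It is a box of the required type with spanning centre. Put $g=\mathcal Tg_1$, except in the last case, where we put $g=y_1$. On $Z_s$, the derivatives of $\tilde F$ along $V_1$ and $V_2$ have valuation at least $\ell-r_2+s=1-\tau-\varepsilon+s$. Those along $V_j$, $j\geqslant3$, have valuation at least $1-u_j\geqslant1-\tau$, because $v(\tilde F\circ\varphi)\geqslant1$. Since the $V_i$ form a basis, the polynomial $\tilde f(x)=\tilde F(z)$ satisfies the required estimates. Its reduction is $f$, because $\partial/\partial z_1=t^{w_1}\partial/\partial x_1$. ∎

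## 4. Interpolation on a simplex

In this section we prove Theorem 1.7. Put
$$\zeta=\Big(1-\frac2n\Big)^{n-1},\qquad q=\Big(3-\frac2n\Big)\zeta,\qquad\chi=\Big(5-\frac4n\Big)\zeta,\qquad\theta=\frac{7\chi-2}{6}.$$
We first record the properties of these numbers.

**Lemma 4.1.**

1. Let $(\xi_0,\dots,\xi_n)$ be uniformly distributed on the simplex $\sum\xi_i=1$, $\xi_i\geqslant0$. The event $\xi_1+\xi_2>\frac2n$ has probability $q$, and the integral of $\xi_1$ over it is $\frac{\chi}{n+1}$.
2. One has $\frac25<\chi<1$.
3. If $0\leqslant\omega\leqslant\frac12$, then $(1-q\omega)^{n+1}(1-\theta\omega)^{1-n}\geqslant\exp(-0.91\,\omega)$.

*Proof.* The variable $\xi_1+\xi_2$ has density $n(n-1)s(1-s)^{n-2}$, which gives (1). Expanding $\log\zeta$ in powers of $\frac1n$, we see that $\zeta$ increases from $\frac19$ to $\exp(-2)$. Hence $\frac{11}{27}\leqslant\chi<1$.

The logarithm of the left hand side in (3) is at least $-C_n\omega$, where
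$$C_n=-4\log\Big(1-\frac q2\Big)+\frac{(n-1)\max\{q-\theta,0\}}{1-q/2}.$$
The difference $\theta-q=(\frac{17}6-\frac8{3n})\zeta-\frac13$ increases with $n$ and is positive for $n=8$. Since $q<3\exp(-2)$, we get $C_n<0.91$ for $n\geqslant8$. For $n=3,4,5,6,7$, the number $C_n$ is less than $0.83$, $0.91$, $0.91$, $0.89$, $0.86$, respectively. ∎

Take the data from Proposition 3.1. Choose a field $\Omega$ with $n+1$ isometric $K$-embeddings of $L$ whose residue fields are linearly disjoint over $\mathbb C$. It exists because the tensor product norm over $K$ is multiplicative [Po]. From now on, $R$ is the valuation ring of $\Omega$.

We get $n+1$ copies of $\varphi$, $g$ and $Z_s$, all with the same $\tilde f$. The centres are spanning, so the reduction of each of them avoids all hyperplanes defined over the compositum of the other residue fields. Therefore the centres are the vertices of a simplex whose barycentric coordinates $B_0,\dots,B_n$ form a basis of $R[z]_{\leqslant1}$. For the same reason, every face is transversal to the box at each of its vertices.

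Put $\Delta=r_1-r_2$, write $g(y_1,0,\dots,0)=\sum_{m\geqslant1}e_my_1^m$, and put
$$\eta=\min\Big\{\Delta,\ \min_m\big(v(e_m)+(m-1)\varepsilon\big)\Big\}.$$
Some $e_m$ is a unit, so $\eta=0$ if $\varepsilon=0$. Define two vectors
$$\rho^0=\Big(r_1+\Delta-\frac\eta2,\ r_2,\ u_3,\dots,u_n\Big),\qquad\rho^\varepsilon=\big(r_1+\Delta+\varepsilon-\eta,\ r_2+\varepsilon+\eta,\ u_3,\dots,u_n\big).$$

**Lemma 4.2.** Let $s\in\{0,\varepsilon\}$, and let $\sigma_0\subset\dots\subset\sigma_n$ be a full flag of faces. In the box at $\sigma_0$, there are sets $0\in W_1\subset\dots\subset W_n=Z_s$, with $W_i$ in the slice over $\sigma_i$, that have the following properties. The infimum $v_i$ of $v$ over $W_i$ is a valuation, and $v_i(B_j)\leqslant\rho_i^s$ for every vertex $j\ne\sigma_0$ of $\sigma_i$.

*Proof.* For $i\geqslant2$, let $W_i$ be the intersection of $Z_s$ with the slice. It is a polydisc in the coordinates consisting of $g$, one of $y_1,y_2$, and $y_3,\dots,y_i$. So $v_i$ is a valuation. For $i\geqslant3$, it contains the $y_i$-axis, and Lemma 2.2 gives $v_i(B_j)\leqslant u_i$.

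On the $y_1$-axis of any slice, Lemma 2.2 gives
$$g\equiv\sum e_my_1^m\pmod{t^\Delta y_1}.$$
Thus $v(y_1)\geqslant\delta$ implies $v(g)\geqslant\delta+\min\{\eta,\delta\}$ there, and it implies $v(g)\geqslant\delta+\eta$ if $\delta\geqslant\varepsilon$. So we can take $W_1=\{v(y_1)\geqslant\rho_1^s-r_1\}$.

It remains to treat $i=2$. By Lemma 2.2, on this slice $B=t^{-r_2}B_j$ is congruent to a unit times $y_2$ modulo $t^\Delta y_1$. If $s=\varepsilon$ and $\eta=\Delta$, the required bound is attained on the $y_2$-axis. The same is true for both values of $s$ if $\Delta=0$.

In the other cases we use the curve $g=0$. If $e_1$ is a unit, this curve is a graph over the $y_2$-axis, and $v(B)=v(y_2)$ on it. This suffices. Otherwise, it is a graph over the $y_1$-axis, with $v(y_2)=v(g(y_1,0))$. Take a general $y_1$ of valuation $\delta>0$. If $\min_m(v(e_m)+(m-1)\delta)<\Delta$, then
$$v(B)=\min_m\big(v(e_m)+m\delta\big).$$
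For $s=\varepsilon>0$ take $\delta=\varepsilon$, and for $s=0$ let $\delta\to0$. ∎

The monomials of degree $d$ in $B_0,\dots,B_n$ form a basis of $R[z]_{\leqslant d}$. Sorting the exponents, we write each of them as $\prod_{i=0}^nB_{\sigma_i}^{m_i}$ for a flag of faces, where $B_\sigma=\prod_{j\in\sigma}B_j$. The numbers $m_i$ are uniquely determined, and $\sum(i+1)m_i=d$. Order the monomials lexicographically by $(m_n,\dots,m_1)$, breaking ties arbitrarily.

**Lemma 4.3.** Suppose that $0\neq H\in\Omega[z]_{\leqslant d}$ has valuation at least $N$ on all copies of $\varphi(Z_s)$. Then the coefficient of its smallest monomial $\prod B_{\sigma_i}^{m_i}$ has valuation at least $N-\sum_{i=1}^ni\,m_i\rho_i^s$.

*Proof.* Put $H_n=H$, and let $H_{i-1}$ be the restriction of $H_i/B_{\sigma_i}^{m_i}$ to $\sigma_{i-1}$. The monomials that survive in $H_i$ have the same $m_n,\dots,m_{i+1}$ as the smallest one. By minimality, they are divisible by $B_{\sigma_i}^{m_i}$, so all $H_i$ are polynomials. The value of $H_0$ at the vertex is the coefficient in question. Since $v_i(B_{\sigma_0})=0$, Lemma 4.2 shows that passing from $H_i$ to $H_{i-1}$ lowers the valuation by at most $i\,m_i\rho_i^s$. ∎

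Put
$$S=\sum u_i-\tau,\qquad\lambda_i=1-\tau-w_i,\qquad\lambda=\min\lambda_i,\qquad\omega=\varepsilon/\lambda.$$
By Proposition 3.1, we have $S\geqslant u_1+u_2\geqslant2(\tau+\varepsilon)$. By Lemma 2.4, we have $1\geqslant\lambda\geqslant S$ and $\lambda\geqslant\frac12-\tau>0$. Hence $\lambda S\geqslant(1-2\tau)(\tau+\varepsilon)\geqslant\varepsilon$, so that
$$\omega\leqslant\min\Big\{\frac12,\,S\Big\}.\tag{4.4}$$
For $e\geqslant0$, put $a_i(e)=\max\{w_i,\rho(e)\}$, where $\rho(e)\geqslant\min w_i$ is determined by $\sum(a_i(e)-w_i)=e$.

**Lemma 4.5.** Put $e=S-\theta\varepsilon$ and $a_i=a_i(e)$. Then
$$\mu\geqslant(1-q\omega)^{n+1}\prod_{i=1}^n\frac{\lambda_i}{a_i}.$$

*Proof.* Let $N\to\infty$. Let $\Lambda\subset\Omega[z]$ consist of the polynomials that have valuation at least $N$ on all copies of $\varphi(Z_\varepsilon)$, and at least $(1-\omega)N$ on all copies of $\varphi(Z_0)$. This is an $R[z]$-module containing $t^N$. We estimate in two ways the length of
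$$Q=R[x]/(\Lambda\cap R[x]).$$
Here length is the additive function on torsion $R$-modules that takes the value $s$ on $R/t^sR$, see [NR].

*Upper bound.* Write $\tilde f_i=\partial\tilde f/\partial x_i$. For $\beta\in\mathbb N^n$, put $N_\beta=\max\{N-\sum\lambda_i\beta_i,0\}$. Let $I\subset R[[x]]$ be the ideal generated by the elements $t^{N_\beta}\prod\tilde f_i^{\beta_i}$. Proposition 3.1 gives $I\cap R[x]\subset\Lambda$.

We have $\tilde f\equiv f$ modulo $t^\delta$ for some $\delta>0$, and the ideal $(t^\delta,\tilde f_1,\dots,\tilde f_n)$ is nilpotent modulo $I$. Hence $I$ contains a power of $(x_1,\dots,x_n)$, so $Q$ is a quotient of $R[[x]]/I$. It also follows that $Q$ is generated over $R$ by the products of the $\prod\tilde f_i^{\beta_i}$ with a basis of the Milnor algebra of $f$. Thus
$$\operatorname{length}Q\leqslant\mu\sum_\beta N_\beta=\frac{(\mu+o(1))N^{n+1}}{(n+1)!\prod\lambda_i}.\tag{4.6}$$

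*Lower bound.* Fix a graded monomial order. Let $\Theta(\gamma)$ be the infimum of the valuations of the leading coefficients of elements of $\Lambda$ with leading monomial $z^\gamma$. Then $\Theta\leqslant N$, and $\Theta$ is non-increasing in each $\gamma_i$. Also $\Theta(\gamma)\geqslant-O(|\gamma|)$, because $\varphi(Z_0)$ contains a ball.

Put $\rho=\rho(e)$, $N'=(1-q\omega)N$ and $d=\lfloor N'/\rho\rfloor$. The sum $\sum_{|\gamma|\leqslant d}\Theta(\gamma)$ is the infimum of the valuations of the determinants of bases of $\Omega[z]_{\leqslant d}$ contained in $\Lambda$. So it can be computed from any ordered basis of $R[z]_{\leqslant d}$, and we use the barycentric monomials.

As $d\to\infty$, the numbers $\xi_i=(i+1)m_i/d$ become uniformly distributed on the simplex. Apply Lemma 4.3 with $s=0$ if $\xi_1+\xi_2>\frac2n$, and with $s=\varepsilon$ otherwise. By Lemma 4.1(1), the mean of $\Theta$ over $|\gamma|\leqslant d$ is at least $N'-\frac{d}{n+1}e'-o(N)$, where
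$$e'=r_1+\frac{r_2}6+\frac76(1-\chi)\varepsilon+\frac{2-5\chi}{12}\,\eta+\sum_{i\geqslant3}\frac{i}{i+1}u_i.$$
Proposition 3.1 and Lemma 4.1(2) give
$$e'\leqslant\sum u_i-\Big(\frac56+\frac14\Big)\tau-\theta\varepsilon\leqslant e.$$

Let $\Gamma=\{\gamma\in\mathbb N^n:\sum a_i\gamma_i\leqslant N'\}$. The map $\gamma_i\mapsto\rho\gamma_i/a_i$ takes the real simplex $|\gamma|\leqslant N'/\rho$ onto the simplex defining $\Gamma$, and it increases no coordinate. So the mean of $\Theta$ over $\Gamma$ is at least its mean over $|\gamma|\leqslant d$, up to $o(N)$. Filtering $Q$ by leading monomials and using $x_i=t^{w_i}z_i$, we get
$$\operatorname{length}Q\geqslant\sum_{\gamma\in\Gamma}\Big(\Theta(\gamma)-\sum w_i\gamma_i\Big)\geqslant\frac{N'^{\,n+1}}{n!\prod a_i}\Big(1-\frac{e/\rho+\sum w_i/a_i}{n+1}-o(1)\Big).$$
Since $e/\rho=\sum(a_i-w_i)/a_i$, the last bracket is $\frac1{n+1}-o(1)$. Comparing with (4.6) proves the lemma. ∎

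*Proof of Theorem 1.7.* Put $b_i=a_i(S)$, so that $\sum b_i=c-\tau$. For $0\leqslant e\leqslant S$, the derivative of $\sum\log a_i(e)$ is $1/\rho(e)$, and
$$(n-1)\rho(e)\leqslant\sum w_i+e-\max w_i\leqslant\lambda-(S-e).$$
Integrating from $S-\theta\varepsilon$ to $S$, we get $\prod(b_i/a_i)\geqslant(1-\theta\omega)^{1-n}$. Now (4.4) and Lemmas 4.5 and 4.1(3) give
$$\mu\geqslant\exp(-0.91\,S)\prod\frac{\lambda_i}{b_i}.$$

Since $\lambda_i\leqslant1$, we have $\lambda_i\geqslant(1-\tau-b_i)\exp(b_i-w_i)$. Put $\kappa=\frac{1-\tau}{c-\tau}\geqslant\frac1c\geqslant1$. Then
$$1-\tau-b_i=(\kappa-1)b_i+\kappa\sum_{j\ne i}b_j.$$
The weighted inequality of arithmetic and geometric means gives $\prod(1-\tau-b_i)\geqslant(n\kappa-1)^n\prod b_i$. As $\sum(b_i-w_i)=S$, we conclude that
$$\mu\geqslant\exp(0.09\,S)\Big(\frac nc-1\Big)^n\geqslant\Big(\frac nc-1\Big)^n.$$

Suppose that equality holds. Then $S=0$, so all $u_i$ vanish and $b_i=w_i$. Since $n\geqslant3$, equality in the inequality of means forces $w_i=\frac cn$ for all $i$. The box $\varphi_0$ has type $(0,\dots,0)$, so the Gauss valuation of $F$ equals $v(F\circ\varphi_0)=1$. This means that $f$ has multiplicity $m=\frac nc$.

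Then $\mu=(m-1)^n$. This holds exactly when the partial derivatives of the initial form of $f$ have no common zero other than the origin, that is, when the point is ordinary. The converse is Example 1.2. ∎
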